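\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{subsection}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\Zp{\mathbb{Z}_{(p)}}
\def\k{\mathbf{k}}
\def\dd{\mathbf{d}}
\def\d{\mathrm{d}}
\def\o{\otimes}
\def\O{\mathcal{O}}
\def\H{\mathcal{H}}
\def\cyc{\mathrm{cyc}}
\def\out{\mathrm{out}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Prim}{Prim}

\begin{document}
\title{Zeroth Hochschild homology of noncommutative complete intersections over the integers}
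\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the module structure of $A/[A,A]$ for every asymptotic representation complete intersection $A$ over a local ring of residue characteristic $p$. Over $\Zp$, the torsion is the $\F_p$-vector space on the classes $\frac1p[r^{p^\ell}]$, $\ell\ge1$, where $r$ runs over a basis of the relations that are sums of commutators. This answers a question of Etingof and Schedler, and contains Schedler's theorem on preprojective algebras. We also prove a converse, and compute the Hilbert series of $A/[A,A]$ in characteristic $p$ for every noncommutative complete intersection.
\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

For an algebra $A$, put $A_\cyc:=A/[A,A]=HH_0(A)$, and let $[a]$ be the class of $a\in A$. This group can have torsion even when $A$ has none. The basic example is the preprojective algebra $\Pi_Q$ of a connected quiver $Q$, the quotient of the integral path algebra of the double of $Q$ by $r=\sum_a[a,a^*]$. Before the relation is imposed, $[r^{p^\ell}]$ is divisible by $p$, so $\frac1p[r^{p^\ell}]$ defines a class $r^{(p^\ell)}\in(\Pi_Q)_\cyc$ killed by $p$. Settling and extending a conjecture of Hesselholt and Rains, Schedler proved the following \cite[Theorem 1.1.4]{S}.

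\smallskip
(*) \emph{If $Q$ is neither Dynkin nor extended Dynkin, the $p$-primary torsion of $(\Pi_Q)_\cyc$ is an $\F_p$-vector space with basis $r^{(p^\ell)}$, $\ell\ge1$.}
\smallskip

His proof goes through the types of extended Dynkin subquivers, with computer calculations in type $\tilde E$. Etingof and Schedler asked whether the analogue of (*) holds for every asymptotic representation complete intersection (RCI) \cite[Question 6.2.1]{S}. To our knowledge this has remained open. We show that it does, and that the conclusion in turn characterizes the primes at which an algebra is an asymptotic RCI.

\subsection{Asymptotic RCI algebras}\label{ss:rci}
Let $\k$ be a commutative ring, $I$ a finite set, and $R=\k^I$. Let $P=T_RV$ be the path algebra of a finite quiver on $I$ whose arrows have positive degrees. Let $L\subset P_+$ be a finitely generated graded $R$-subbimodule which is a direct summand over $\k$. Let $J$ be the ideal it generates, and set
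\[
A:=P/J,\qquad L^\circ:=[P,P]\cap\bigoplus_{i\in I} iLi .
\]
(We leave out of $L^\circ$ the spaces $iLj$, $i\neq j$, which lie in $[P,P]$ for trivial reasons.)

Given $\dd\in\Z_{>0}^I$, take $d_i$ indices $u$ over each vertex $i=i(u)$. For an $R$-bimodule $M$ put $M(\dd):=\bigoplus_{u,v}i(u)Mi(v)$, and let $\hat m_{uv}$ denote $i(u)\,m\,i(v)$ placed in the summand $(u,v)$. Then $\O_\dd=\O_\dd(P):=\Sym V(\dd)$ is the coordinate ring of the representation space $\Rep_\dd P$, and each $f\in P$ defines a matrix $(f_{uv})$ over $\O_\dd$. Embed $L^\circ$ in $L(\dd)$ by $r\mapsto\sum_u\hat r_{uu}$. The map $\delta:L(\dd)\to\O_\dd$, $\hat r_{uv}\mapsto r_{uv}$, vanishes on $L^\circ$, so it defines a Koszul complex
\[
K_\dd:=\O_\dd\o\Lambda^\bullet\bigl(L(\dd)/L^\circ\bigr),\qquad H_0(K_\dd)=\k[\Rep_\dd A].
\]
We call $K_\dd$ \emph{asymptotically exact} if, for each $N$, there are vectors $\dd$ with $\min_i d_i$ arbitrarily large such that $H_{>0}(K_\dd)$ vanishes in degrees $\le N$.

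\begin{defn}\label{d:rci}
Over a field, $A$ is an \emph{asymptotic RCI} if $K_\dd$ is asymptotically exact \cite{EG}. Over a local ring with residue field $\kappa$, it is an asymptotic RCI if $A\o\kappa$ is one and $L^\circ$ maps onto $(L\o\kappa)^\circ$.
\end{defn}

Over $\Zp$ this says that $K_\dd\o\F_p$ is asymptotically exact (see \S\ref{ss:conv}). Equivalently, $K_\dd$ is asymptotically a resolution of a torsion-free ring. So flatness is included, as it usually is for complete intersections over a base.

For homogeneous $r\in[P,P]$, fix an expression $r=\sum_s[a_s,b_s]$ with $a_s,b_s$ homogeneous of total degree $|r|$. For $\ell\ge1$, let $\rho_\ell(r)\in P_\cyc$ be the image of
\[
\tfrac1p\Bigl[\bigl(\textstyle\sum_s[x_s,y_s]\bigr)^{p^\ell}\Bigr]\in\Z\langle x_s,y_s\rangle_\cyc
\]
under $x_s\mapsto a_s$, $y_s\mapsto b_s$, and let $r^{(p^\ell)}$ be its image in $A_\cyc$. If $p$ is not a zero divisor in $\k$, then simply $\rho_\ell(r)=\frac1p[r^{p^\ell}]$.

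\begin{thm}\label{main}
Let $A$ be an asymptotic RCI over a local ring $\k$ whose residue field $\kappa$ has characteristic $p$. Let $r_j\in L^\circ$ be homogeneous lifts of a basis of $(L\o\kappa)^\circ$. Then $A$ is a free $\k$-module, and
\[
A_\cyc=F\oplus\bigoplus_{j}\bigoplus_{\ell\ge1}(\k/p\k)\cdot r_j^{(p^\ell)}
\]
with $F$ free. In particular, for $\k=\Zp$ the torsion of $A_\cyc$ is an $\F_p$-vector space with basis the $r_j^{(p^\ell)}$.
\end{thm}

The last sentence is the statement asked for in \cite[Question 6.2.1]{S}. The hypothesis is described only roughly there. If it is read as exactness of $K_\dd$ over $\Zp$ with no flatness, the answer is negative (Example \ref{ex:flat}). Corollary \ref{nolift} treats relations that are sums of commutators only modulo $p$. The next theorem shows that Definition \ref{d:rci} is the exact hypothesis needed.

\begin{thm}\label{conv}
Let $\k=\Zp$, and let $(r_j)$ be a homogeneous basis of $L^\circ$. The following are equivalent:
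\begin{enumerate}
\item[(a)] $A$ is an asymptotic RCI over $\Zp$.
\item[(b)] $A$ is torsion-free, $A\o\Q$ is an asymptotic RCI, and the classes $r_j^{(p^\ell)}$, $\ell\ge1$, generate the torsion of $A_\cyc$.
\end{enumerate}
In this case $H_{>0}(K_\dd\o\F_p)$ vanishes in degrees $\le N$ whenever all $d_i\ge3N$.
\end{thm}

\subsection{Arbitrary complete intersections, and deformations}
Over a field, $A$ is a \emph{noncommutative complete intersection} (NCCI) if $A\o_RL\o_RA\to J/J^2$ is bijective. In characteristic zero, the asymptotic RCIs are the NCCIs with $HH_2(A)=L^\circ$ \cite[Theorem 3.7.7]{EG}. For any NCCI, define
\[
E:=\operatorname{im}\bigl(J\cap[P,P]\to J/(J^2+[J,P])\bigr),\qquad
\zeta(t):=\prod_{m\ge1}\det\bigl(1-h(V;t^m)+h(L;t^m)\bigr)^{-1}.
\]

\begin{thm}\label{ncci}
(i) For every NCCI over a field of characteristic $p$,
\[
h\bigl(\Sym(A_\cyc)_+;t\bigr)=\zeta(t)\prod_{\ell\ge0}h\bigl(\Sym E;t^{p^\ell}\bigr).
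\]

(ii) Let $\k=\Zp$, suppose that $A\o\F_p$ is an NCCI, and form $E$ from $A\o\F_p$. Then the number of cyclic summands in the torsion of $(A_\cyc)_n$ is
\[
\sum_{\ell\ge0,\ p^\ell\mid n}\dim E_{n/p^\ell}-\dim HH_2(A\o\Q)_n\qquad(n\ge1).
\]
If $x_j\in PL\cap([P,P]+pP)$ are homogeneous lifts of a basis of $E$, the classes $\frac1p[x_j^{p^\ell}]$, $\ell\ge0$, span the subgroup of $A_\cyc$ killed by $p$.
\end{thm}

In this generality we do not determine the orders of the summands. They cannot be read off from $A\o\F_p$ and $A\o\Q$ (Example \ref{ex:flat}).

The method also extends (*) to the deformed preprojective algebras $\Pi_Q^\lambda$ of \cite{CBH}, which are defined by the relation $r=\lambda$ for $\lambda\in\k^I$.

\begin{thm}\label{deform}
Let $Q$ be connected and neither Dynkin nor extended Dynkin, with vertex set $I$. For every commutative ring $\k$ and every $\lambda\in\k^I$, the module $(\Pi^\lambda_Q)_\cyc$ is the direct sum of a free module and
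\[
\Bigl(\k^I\oplus\bigoplus_{q}\k\, t_q\Bigr)\Big/\bigl\langle\lambda,\ p\,t_q-\lambda^q\bigr\rangle_q .
\]
Here $q=p^\ell>1$ runs over all prime powers, and $t_q$ is the image of the integral class $\frac1p[r^q]$.
\end{thm}

\subsection{Strategy of the proofs}
For an NCCI, $S=R\oplus PL$ is again a path algebra, and $A_\cyc$ is the cokernel of $(S_\cyc)_+\to P_\cyc$. This rests on work of Anick \cite{An}; L\"ofwall \cite{L} uses such a presentation to compute cyclic homology in characteristic zero. Our main observation is that $S\to P$ is injective on cyclic one-forms of length at least two. A class with zero differential is a $p$-th power, an elementary case of the noncommutative Cartier isomorphism (cf.~\cite{K}). So we can take $p$-th roots of relations and induct on the degree. The idea of organizing the torsion by $p$-th powers comes from \cite{S}.

For the converse we compare Koszul complexes with invariants, as is done in characteristic zero in \cite{EG,BR}. Taking invariants is not exact in characteristic $p$. We use good filtrations, Donkin's generators \cite{D}, and the Hopf algebra structure on stable invariants instead.

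\subsection{Outline of the paper}
In \S\ref{s:words} we collect facts about cyclic words. Theorems \ref{ncci}, \ref{main} and \ref{conv} are proved in \S\S\ref{s:ncci}, \ref{s:main} and \ref{s:conv}. In \S\ref{s:ex} we recover (*) without case analysis, prove Theorem \ref{deform}, and give examples.

\subsection{Notation and Definitions}
``Degree'' refers to the grading induced by that of the arrows. We write $M_n$ for the part of degree $n$ and $M_+$ for the part of positive degree. The \emph{length} of a path is its number of arrows. Hilbert series $h(M;t)$ of $R$-bimodules are $I\times I$ matrices, and inequalities between series are coefficientwise. A closed path is \emph{primitive} if it has positive length and is not a proper power. For a matrix $X$, define $e_m(X)$ by $\det(1+tX)=\sum_me_m(X)t^m$. The NCCI and asymptotic RCI properties are unaffected by field extensions.

\section{Cyclic words and $p$-th powers}\label{s:words}
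In this section the base is a perfect field of characteristic $p$.

\subsection{The cyclic differential}
Let $T$ be a path algebra with finitely many arrows of each positive degree. The rule $\phi[f]=[f^p]$ defines a $p$-semilinear endomorphism of $T_\cyc$, natural in $T$. Let $\Omega^1T$ be the bimodule of differentials over $R$. It is projective, and
\[
\Omega(T):=T\o_{T^e}\Omega^1T=\Omega^1T/[T,\Omega^1T]
\]
has a basis consisting of the forms $a_1\cdots a_{n-1}\,\d a_n$, one for each closed path $a_1\cdots a_n$ with $n\ge1$. In this basis, the natural map $\d:T_\cyc\to\Omega(T)$ sends $[a_1\cdots a_n]$ to the sum of its $n$ rotations.

\begin{lemma}\label{cartier}
The map $\phi$ is injective, and the kernel of $\d$ on $(T_\cyc)_+$ is $\phi((T_\cyc)_+)$. If $a$ is a loop, then $a^{p-1}\d a$ has coefficient zero in every element of the image of $\d$.
\end{lemma}
\begin{proof}
The classes $[w^m]$, with $m\ge1$ and $w$ primitive up to rotation, form a basis of $(T_\cyc)_+$. We have $\phi[w^m]=[w^{pm}]$, and $\d[w^m]$ is $m$ times the sum of the distinct rotations of $w^m$.
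\end{proof}

\subsection{The classes $\rho_\ell(r)$}
There is an integer polynomial $g$ such that
\[
\Tr X^p-(\Tr X)^p=p\,g(e_1(X),\dots,e_p(X))
\]
for all matrices $X$. Part (i) of the next lemma is known; see \cite{H} and \cite[\S1]{S}.

\begin{lemma}\label{rho}
For homogeneous $r\in[P,P]$ and $\ell\ge1$:
\begin{enumerate}
\item[(i)] $\rho_{\ell+1}(r)=\phi\rho_\ell(r)$;
\item[(ii)] $\d\rho_1(r)=r^{p-1}\d r$;
\item[(iii)] $\Tr\rho_\ell(r)=g(e_1(r),\dots,e_p(r))^{p^{\ell-1}}$ in $\O_\dd$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to compute with $\omega=\sum[x_s,y_s]$ in the free ring over $\Z$ and then specialize.

(i) Let $\Phi$ be the additive map given on cyclic monomials by $[w]\mapsto[w^p]$. It lifts $\phi$. Write $f=\omega^{p^{\ell-1}}=\sum_wc_ww$, and expand $[f^{p^2}]$ as a sum over $p^2$-tuples of monomials. Free orbits of the rotation group contribute multiples of $p^2$. Hence
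\[
[f^{p^2}]\equiv\sum_{(w_1,\dots,w_p)}(c_{w_1}\cdots c_{w_p})^p\,[(w_1\cdots w_p)^p]\equiv\Phi[f^p]\pmod{p^2}.
\]
For the second congruence, nonconstant $p$-tuples come in orbits of size $p$ and $c^p\equiv c \pmod p$, while for constant tuples $c^{p^2}\equiv c^p\pmod{p^2}$. Now divide by $p$.

(ii) Divide $\d[\omega^p]=p\,\omega^{p-1}\d\omega$ by $p$.

(iii) For $\ell=1$, use $\Tr\omega=0$ and the definition of $g$. The general case follows from (i), since $\Tr X^p=(\Tr X)^p$ in characteristic $p$.
\end{proof}

\section{NCCI algebras and the proof of Theorem \ref{ncci}}\label{s:ncci}

\subsection{Recollections}\label{ss:rec}
Let $A$ be an NCCI over a field. We use the following standard facts; see \cite{An}, \cite[Theorem 3.2.4]{EG} and \cite[\S5]{S}.
\begin{enumerate}
\item[(N1)] Multiplication gives $A$-bimodule isomorphisms $(A\o_RL)^{\o_Rn}\o_RA\cong J^n/J^{n+1}$.
\item[(N2)] The map $J/J^2\to A\o_P\Omega^1P\o_PA$ induced by $\d$ is injective. Moreover, $HH_2(A)$ is the kernel of the induced map $J/(J^2+[J,P])\to A\o_{P^e}\Omega^1P$.
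\item[(N3)] We have $h(A)=(1-h(V)+h(L))^{-1}$, and this identity characterizes NCCIs.
\end{enumerate}

Choose a graded $R$-bimodule complement $\tilde A$ to $J$ in $P$. Put $U=\tilde A\o_RL$ and $S=T_RU$. Choosing homogeneous bases of the spaces $iUj$, we regard $S$ as a path algebra; note that $L\subset U$. Let $\iota:S\to P$ be the multiplication map. By (N1),
\begin{equation}\label{pbw}
S\o_R\tilde A\longrightarrow P\quad\text{is bijective.}
\end{equation}
Since $S_+=S\o_R\tilde A\o_RL$, it follows that $\iota(S_+)=PL$ and $J=\iota(S_+)\tilde A$. Also $J=PL+[J,P]$, so
\begin{equation}\label{coker}
A_\cyc=\operatorname{coker}\bigl(\iota:(S_\cyc)_+\to P_\cyc\bigr).
\end{equation}
Let $Z$ be the kernel of this map. The natural map
\[
\sigma:(S_\cyc)_+\to J/(J^2+[J,P])\cong U/[U,R]
\]
is the projection onto cyclic paths of length one. We have $\sigma(Z)=E$.

This presentation lifts to any local ring $\k$ for which $A\o\kappa$ is an NCCI. Take $\tilde A$ to be the span of a set of paths giving a basis of $A\o\kappa$. In each degree, \eqref{pbw} is a map of finite free modules which is bijective over $\kappa$, hence bijective. Thus $J=\iota(S_+)\tilde A$, the module $A\cong\tilde A$ is free, and \eqref{coker} holds over $\k$.

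\subsection{One-forms of length at least two}

\begin{lemma}\label{key}
For an NCCI over a field, the map $\iota:\Omega(S)\to\Omega(P)$ is injective on the span of the basis forms of length at least two.
\end{lemma}
\begin{proof}
Let $\eta\neq0$ lie in this span, and let $\eta_n$ be its nonzero component of least length, so $n\ge2$. Put $X=J^{n-1}/J^n$. Since $\Omega^1P$ is projective, the spaces $J^m\o_{P^e}\Omega^1P$ filter $\Omega(P)$. The form $\iota(\eta)$ lies in the term $m=n-1$. Its class modulo the next term is the image of $\eta_n$ under
\begin{equation}\label{lead}
X\o_{A^e}(J/J^2)\longrightarrow X\o_{A^e}(A\o_P\Omega^1P\o_PA).
\end{equation}
Here $b_1\cdots b_{n-1}\d b_n$ is read as $b_1\cdots b_{n-1}\o b_n$. By (N1), the source of \eqref{lead} is $U^{\o_Rn}/[U^{\o_Rn},R]$, and these tensors form a basis of it. Since $n\ge2$, (N1) also shows that $X$ is a projective $A$-bimodule. So \eqref{lead} is injective by (N2), and $\iota(\eta)\ne0$.
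\end{proof}

\begin{prop}\label{kernel}
Let $A$ be an NCCI over a perfect field of characteristic $p$. If $z_j\in Z$ are homogeneous lifts of a basis of $E$, then the elements $\phi^\ell z_j$, $\ell\ge0$, form a basis of $Z$.
\end{prop}
\begin{proof}
Clearly $\phi Z\subset Z\cap\ker\sigma$. Conversely, let $y\in Z\cap\ker\sigma$. Then $\d y$ involves only forms of length at least two, and $\iota(\d y)=0$. By Lemma \ref{key}, $\d y=0$, so $y=\phi y'$ by Lemma \ref{cartier}. Since $\phi$ is injective on $P_\cyc$, we get $y'\in Z$.

Thus $Z=\langle z_j\rangle\oplus\phi Z$. The map $\phi$ is injective and multiplies degrees by $p$, so the result follows by induction on the degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ncci}]
(i) We may assume that the field is perfect. For a path algebra $T_RW$, the count of cyclic paths gives \cite{EG}
\[
h\bigl(\Sym((T_RW)_\cyc)_+;t\bigr)=\prod_{m\ge1}\det(1-h(W;t^m))^{-1}.
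\]
By (N3), $1-h(U)=1-h(A)h(L)=h(A)(1-h(V))$. So the series for $P$ divided by the series for $S$ is $\zeta(t)$. By \eqref{coker}, $h(\Sym(A_\cyc)_+)=\zeta\cdot h(\Sym Z)$. Now apply Proposition \ref{kernel}.

(ii) Since $A$ is free, $A\o\Q$ is an NCCI by (N3). In characteristic zero the series in (i) equals $\zeta\cdot h(\Sym HH_2)$; see \cite{EG} and \cite[\S6.3]{S}. The number of cyclic torsion summands in degree $n$ is $\dim(A_\cyc\o\F_p)_n-\dim(A_\cyc\o\Q)_n$, which gives the formula.

Finally, suppose that $f\in P_\cyc$ satisfies $pf=\iota(y)$. By Proposition \ref{kernel}, $y=\sum c_{j\ell}[x_j^{p^\ell}]+py'$ in $(S_\cyc)_+$. Hence $f=\sum c_{j\ell}\frac1p[x_j^{p^\ell}]+\iota(y')$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

\subsection{Evaluating syzygies on representations}
Let $\mathfrak J_\dd\subset\O_\dd$ be the ideal of $\Rep_\dd A$.

\begin{lemma}\label{test}
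Let $A$ be an asymptotic RCI over a field.
\begin{enumerate}
\item[(i)] $A$ is an NCCI.
\item[(ii)] If $b\in J$ is homogeneous and $\Tr b\in\mathfrak J_\dd^2$ for all $\dd$, then $b\in L^\circ+J^2+[J,P]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a degree $n$, and let $M$ be the left module $A/A_{>n}$. The map $A_{\le n}\to\operatorname{End}M$ is injective. Choose $\dd$ at least twice the dimension vector of $M$, with $H_1(K_\dd)_n=0$. Let $\pi\in\Rep_\dd A$ be the direct sum of two copies of $M$ and a module killed by $A_+$. For $\xi\in\O_\dd\o L(\dd)$ of degree $n$, we have
\begin{equation}\label{eval}
\delta\xi\in\mathfrak J_\dd^2\quad\Longrightarrow\quad\xi(\pi)\in L^\circ\subset L(\dd).
\end{equation}
Indeed, after subtracting an element of $\mathfrak J_\dd\o L(\dd)$, the image of $\xi$ in $K_\dd$ is a cycle, hence a boundary. Boundaries have coefficients in $\mathfrak J_\dd$, and this ideal vanishes at $\pi$.

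(i) Suppose that $\sum_sa_sf_sc_s\in J^2$ has degree $n$, with $f_s\in L$. Take an index $u$ in the first copy of $M$ and an index $v$ in the second. Apply \eqref{eval} to
\[
\xi=\sum_{s,w,w'}(a_s)_{uw}(c_s)_{w'v}\o(\hat f_s)_{ww'}.
\]
In $\xi(\pi)$, only terms with $w$ in the first copy and $w'$ in the second survive. Elements of $L^\circ$ have only terms with $w=w'$, so $\xi(\pi)=0$. As $u,v$ vary, this says that $\sum_s a_s\o f_s\o c_s$ vanishes in $\operatorname{End}M\o_RL\o_R\operatorname{End}M$. It therefore vanishes in $A\o_RL\o_RA$. So the surjection $A\o_RL\o_RA\to J/J^2$ is injective.

(ii) Let $b$ have degree $n$, and let $f_s\in i_sLj_s$ be a homogeneous basis of $L$. Modulo $[J,P]$ we may write $b=\sum_sa_sf_s$ with $a_s\in j_sPi_s$. Apply \eqref{eval} to $\xi=\sum_{s,u,v}(a_s)_{vu}\o(\hat f_s)_{uv}$, for which $\delta\xi=\Tr b$. We obtain $r=\sum_s\gamma_sf_s\in L^\circ$ such that $a_s$ and $\gamma_si_s$ act in the same way in $\pi$, for every $s$. They are then equal in $A$, so $b-r\in J^2$.
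\end{proof}

\subsection{Independence of the classes $r_j^{(p^\ell)}$}

\begin{prop}\label{indep}
Over a perfect field of characteristic $p$, suppose that $A$ is an asymptotic RCI, or that it is an NCCI with $HH_2(A)=L^\circ$. Let $(r_j)$ be a homogeneous basis of $L^\circ$. Then:
\begin{enumerate}
\item[(i)] the classes $[r_j^{p^\ell}]\in S_\cyc$, $\ell\ge0$, form a basis of $Z$;
\item[(ii)] the classes $r_j^{(p^\ell)}\in A_\cyc$, $\ell\ge1$, are linearly independent.
\end{enumerate}
\end{prop}
\begin{proof}
In both cases $A$ is an NCCI. Consider a homogeneous identity
\begin{equation}\label{rel}
\iota(y)=\sum_{j,\ \ell\ge1}c_{j\ell}\,\rho_\ell(r_j),\qquad y\in(S_\cyc)_+ .
\end{equation}
By Lemmas \ref{cartier} and \ref{rho}, it implies
\begin{equation}\label{drel}
\iota(\d y)=\sum_jc_{j1}\,r_j^{p-1}\d r_j .
\end{equation}

We claim that $\sigma(y)\in L^\circ$. In the first case, Lemma \ref{rho}(iii) shows that $\Tr\iota(y)\in\mathfrak J_\dd^p\subset\mathfrak J_\dd^2$, and Lemma \ref{test}(ii) applies. In the second case, \eqref{drel} and (N2) show that $\sigma(y)\in HH_2(A)=L^\circ$. Taking all $c_{j\ell}=0$ gives $E=L^\circ$, so (i) follows from Proposition \ref{kernel}.

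For (ii), take an identity \eqref{rel} of least degree in which some $c_{j\ell}\neq0$. The classes of elements of $L^\circ$ lie in $Z$, so by the claim we may assume $\sigma(y)=0$. Then Lemma \ref{key} and \eqref{drel} give
\[
\d y=\sum_jc_{j1}\,r_j^{p-1}\d r_j\quad\text{in }\Omega(S).
\]
Write $r_j=\sum_bm_{jb}\,b$, where $b$ runs over the loops of $S$. Comparing coefficients of $b^{p-1}\d b$ and using Lemma \ref{cartier}, we find $\sum_jc_{j1}m_{jb}^p=0$ for all $b$. Thus $\sum_jc_{j1}^{1/p}r_j=0$, and all $c_{j1}$ vanish.

Now $\d y=0$, so $y=\phi y'$. By Lemma \ref{rho}(i) and the injectivity of $\phi$,
\[
\iota(y')=\sum_{j,\ \ell\ge2}c_{j\ell}^{1/p}\rho_{\ell-1}(r_j).
\]
This contradicts the minimality of the degree.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{test}(i) and \S\ref{ss:rec}, $A$ is free and \eqref{coker} holds over $\k$. Apply Proposition \ref{indep} over the perfect closure of $\kappa$. By part (i), the classes $[r_j^{p^\ell}]$, $\ell\ge0$, can be completed by elements $y_s$ to a homogeneous basis of $(S_\cyc)_+$. By both parts, the elements $\iota(y_s)$ and $\rho_\ell(r_j)$, $\ell\ge1$, are linearly independent in $P_\cyc\o\kappa$. They are therefore part of a basis of $P_\cyc$. Since
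\[
\iota[r_j]=0,\qquad \iota[r_j^{p^\ell}]=p\,\rho_\ell(r_j)\quad(\ell\ge1),
\]
the cokernel of $\iota$ is as stated.
\end{proof}

The same argument applies when $(L\o\F_p)^\circ$ does not lift to $L^\circ$.

\begin{cor}\label{nolift}
Let $\k=\Zp$, and assume only that $A\o\F_p$ is an asymptotic RCI. Let $r_j\in L$ be homogeneous lifts of a basis of $(L\o\F_p)^\circ$. Then the torsion of $A_\cyc$ is
\[
T\oplus\bigoplus_{j}\bigoplus_{\ell\ge1}\F_p\cdot\tfrac1p[r_j^{p^\ell}],
\]
where $T$ is a finite group with at most $\dim(L\o\F_p)^\circ_n$ cyclic summands in degree $n$.
\end{cor}
\begin{proof}
Write $r_j=r_j'+pf_j$ with $r'_j\in[P,P]$. For $\ell\ge1$ we have $[r_j^{p^\ell}]\equiv[(r_j')^{p^\ell}]\pmod{p^2}$, so $\frac1p[r_j^{p^\ell}]\equiv\rho_\ell(r'_j)\pmod p$. We can thus choose bases as in the last proof, with $\frac1p[r_j^{p^\ell}]$ in place of $\rho_\ell(r_j)$. All relations except the $\iota[r_j]$ give the module $F\oplus\bigoplus\F_p\cdot\frac1p[r_j^{p^\ell}]$. The relations $\iota[r_j]$ are divisible by $p$, so their images lie in $F$. Let $T$ be the torsion of the quotient of $F$ by them.
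\end{proof}

\section{Proof of Theorem \ref{conv}}\label{s:conv}

\subsection{Stable invariants}
In this subsection and the next, the base is an algebraically closed field. Let $\H(P)$ be the degreewise inverse limit of the rings $\O_\dd(P)^{GL_\dd}$. Direct sum of representations makes it a connected graded Hopf algebra, commutative and cocommutative, and natural in $P$.

Fix $N\ge1$ and assume all $d_i\ge3N$. At each vertex, call the first $N$ and the last $N$ indices \emph{outer}, and the others \emph{inner}. Let $G=\prod_iGL_{d_i-2N}\subset GL_\dd$ act on the inner indices. For a bimodule $M$, let $M(\out)\subset M(\dd)$ be the part with both indices outer. It does not depend on $\dd$.

\begin{lemma}\label{inv}
For every path algebra $P$ as in \S\ref{ss:rci}:
\begin{enumerate}
\item[(i)] $H^{>0}(G,\O_\dd(P))=0$;
\item[(ii)] $\H(P)$ is the polynomial ring on the $e_m(w)$, for $m\ge1$ and $w$ primitive up to rotation;
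\item[(iii)] the map $\H(P)\o\Sym P_+(\out)\to\O_\dd(P)^G$, with $\hat f_{uv}\mapsto f_{uv}$, is bijective in degrees $\le N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The module $\O_\dd(P)$ is a tensor product of modules $\Sym(W^*\o W')$, where each of $W,W'$ is trivial or the standard module of a factor of $G$. By the Cauchy filtration and the tensor product theorem it has a good filtration, so it is acyclic \cite[II.4.16, II.4.21]{J}.

(ii) Donkin's theorem \cite{D} says that, for any quiver and dimension vector, the invariants are generated by the $e_m(w)$ with $w$ a closed path. Primitive $w$ suffice, since $e_m(w^s)$ is a polynomial in the $e_{m'}(w)$.

In characteristic zero, complete contractions of at most $n$ vectors with as many covectors are linearly independent in dimension at least $n$. So the traces $\Tr w^m$ satisfy no relation of degree $\le n$ if all dimensions are at least $n$. In characteristic $p$ the space of invariants of a given degree is at least as large. Since $e_m(w)$ and $\Tr w^m$ have the same degree, the $e_m(w)$ satisfy no such relation either.

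(iii) As a $G$-module, $\Rep_\dd P$ is the representation space of a quiver with one extra vertex of dimension one, which replaces all the outer indices. Its $GL_1$ can be ignored, because overall scalars act trivially. Let $\epsilon$ be the projection onto the inner indices. By Donkin's theorem, $\O_\dd(P)^G$ is generated by functions of two kinds:
\[
e_m(\epsilon a_1\epsilon a_2\cdots\epsilon a_s)\quad(a_1\cdots a_s\text{ primitive, up to rotation}),\qquad
(a_1\epsilon a_2\cdots\epsilon a_s)_{uv}\quad(u,v\text{ outer}).
\]
In the second kind, $a_1\cdots a_s$ is any path of positive length in $i(u)Pi(v)$. As in (ii), these functions satisfy no relation of degree $\le N$.

Modulo decomposable invariants, $(a_1\cdots a_s)_{uv}$ equals the corresponding generator of the second kind. The difference $e_m(a_1\cdots a_s)-e_m(\epsilon a_1\cdots\epsilon a_s)$ vanishes when all coordinates with an outer index are set to zero. So it lies in the ideal generated by the generators of the second kind. The change of generators is thus unitriangular on indecomposables, which proves (iii).
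\end{proof}

\subsection{A bound from Hopf algebras}
Let $P'=T_R(V\oplus L)$, and let $\theta:P'\to P$ be the identity on $V$ and the inclusion on $L$. Let $\H'\subset\H(P')$ be the Hopf subalgebra generated by the $e_m(w)$ for which $w$ contains an arrow from $L$. Define the Hopf algebra
\[
\H_A:=\H(P)/\bigl(\theta(\H'_+)\bigr).
\]
In characteristic zero $\H(P)=\Sym(P_\cyc)_+$, and hence $\H_A=\Sym(A_\cyc)_+$.

\begin{lemma}\label{hopf}
In characteristic $p$, let $Y$ be the quotient of $(A_\cyc)_+$ by the classes $r^{(p^\ell)}$, for homogeneous $r\in L^\circ$ and $\ell\ge1$. Then $h(\H_A)\le h(\Sym Y)$.
\end{lemma}
\begin{proof}
By Lemma \ref{inv}(ii), $\H(P)$ and $\H'$ are tensor products of copies of the Hopf algebra of symmetric functions. That Hopf algebra is self-dual, and its primitive elements are spanned by the power sums. So the graded dual $(\H')^*$ is a polynomial ring, and $\Prim\H(P)=\Tr((P_\cyc)_+)$.

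Let $C=\theta(\H')$. Then $C^*\subset(\H')^*$ is a domain. By Borel's theorem \cite[Theorem 7.11]{MM}, applied with degrees doubled, $C^*$ is a tensor product of algebras with one generator. It is therefore a polynomial ring, and the surjection $\H(P)^*\to C^*$ has a graded algebra section.

By the dual of \cite[Theorem 4.4]{MM}, $\H(P)^*$ is a free module over $\H_A^*$, and its quotient by the augmentation ideal of $\H_A^*$ is $C^*$. The section thus gives an algebra isomorphism $\H_A^*\o C^*\cong\H(P)^*$. Hence $\H_A^*\to\H(P)^*$ is injective on indecomposables. Dually,
\[
\Tr:(P_\cyc)_+\longrightarrow\Prim\H_A\quad\text{is surjective.}
\]
This map kills the image of $J$. It also kills $\rho_\ell(r)$ for $r\in L^\circ$, by Lemma \ref{rho}(iii), since $e_m(r)\in\theta(\H'_+)$ for $m\geq 1$. So $\Prim\H_A$ is a quotient of $Y$. The commutative algebra $\H_A^*$ is generated by a space dual to $\Prim\H_A$, and the bound follows.
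\end{proof}

\subsection{Exactness modulo $p$}\label{ss:conv}
We need the following standard form of rigidity.

\begin{lemma}\label{rigid}
Let $K$ be the Koszul complex of finitely many homogeneous elements of positive degree in a nonnegatively graded ring. If $H_1(K)$ vanishes in degrees $<n$, then $H_{\ge2}(K)$ vanishes in degrees $\le n$.
\end{lemma}
\begin{proof}
Let $K'$ be obtained by omitting one element $f$. Then $H_1(K')/fH_1(K')$ embeds in $H_1(K)$, so $H_1(K')$ vanishes in degrees $<n$. By induction, $H_{\ge2}(K')$ vanishes in degrees $\le n$. Now use the exact sequence $H_s(K')_m\to H_s(K)_m\to H_{s-1}(K')_{m-|f|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
We first check that (a) is equivalent to asymptotic exactness of $K_\dd\o\F_p$. Since $P_\cyc$ is torsion-free, $L^\circ$ is a direct summand of $L$. Under (a), $L^\circ\o\F_p=(L\o\F_p)^\circ$, so $K_\dd\o\F_p$ is the complex attached to $A\o\F_p$. Conversely, an element $r$ of $(L\o\F_p)^\circ$ outside $L^\circ\o\F_p$ gives a nonzero cycle $1\o\sum_u\hat r_{uu}$ for every $\dd$. It is not a boundary, because boundaries have coefficients of positive degree. So asymptotic exactness forces $L^\circ\o\F_p=(L\o\F_p)^\circ$, and hence (a).

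Now (a) implies (b) by Theorem \ref{main} and the universal coefficient theorem. Assume (b), fix $N$, and let all $d_i\ge3N$. It remains to prove the last assertion of the theorem.

Extend scalars to $\kappa=\overline\Q$ or $\overline{\F}_p$. Write $K$ for $K_\dd\o\kappa$, and keep the name $L^\circ$ for $L^\circ\o\kappa$. The inclusion $L^\circ\subset L(\dd)$ splits $G$-equivariantly: take the diagonal component at one outer index for each vertex, and then project $\bigoplus_iiLi$ onto $L^\circ$. So, as complexes of $G$-modules,
\[
\O_\dd\o\Lambda^\bullet L(\dd)\cong K\o\Lambda^\bullet L^\circ ,
\]
with zero differential on the last factor. Antisymmetrization is an equivariant quasi-isomorphism from the left side to the normalized bar complex
\[
B_s=\O_\dd\o\bigl(\Sym^{>0}L(\dd)\bigr)^{\o s},
\]
since both compute $\operatorname{Tor}^{\Sym L(\dd)}(\O_\dd,\kappa)$.

The module $B_s$ is the summand of $\O_\dd(T_R(V\oplus L^{\oplus s}))$ of positive degree in each copy of $L$. By Lemma \ref{inv} it is $G$-acyclic, and for $n\le N$ the dimension of $(B_s^G)_n$ is independent of $\dd$ and $\kappa$. Let $\mathbb H_s$ be the hypercohomology group $\mathbb H^{-s}(G,K)$. Then
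\[
\mathbb H_\bullet\o\Lambda^\bullet L^\circ\cong H_\bullet(B^G).
\]
In degrees $n\le N$ this has three consequences.
\begin{enumerate}
\item[(1)] $\mathbb H_s=0$ for $s<0$.
\item[(2)] The number $\chi_n:=\sum_s(-1)^s\dim(\mathbb H_s)_n$ is independent of $\dd$ and $\kappa$. Indeed, the graded Euler characteristic of $\Lambda^\bullet L^\circ$ is a fixed invertible power series.
\item[(3)] $\mathbb H_0=H_0(B^G)=\H_A\o\Sym A_+(\out)$. Indeed, by Lemma \ref{inv}(iii), $B_1^G$ is the ideal of $\O_\dd(P')^G$ generated by $\H'_+$ and the outer entries of paths containing an arrow from $L$. The differential $B_1^G\to B_0^G$ is the restriction of the surjection $\theta:\O_\dd(P')^G\to\O_\dd(P)^G$.
\end{enumerate}

Over $\overline\Q$, choose $\dd$ such that $H_{>0}(K)$ vanishes in degrees $\le N$. This shows that $\chi_n$ is the dimension in degree $n$ of $\Sym(A_\cyc)_+\o\Sym A_+(\out)$, computed in characteristic zero.

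Now take $\kappa=\overline\F_p$ and any $\dd$ with all $d_i\ge3N$. By (b), $A$ has the same Hilbert series in both characteristics, and $h(Y)\le h((A_\cyc\o\Q)_+)$. So (3) and Lemma \ref{hopf} give
\begin{equation}\label{ineq}
\dim(\mathbb H_0)_n\le\chi_n\qquad(n\le N).
\end{equation}

Suppose that $n\le N$ is least with $H_{>0}(K)_n\ne0$. By Lemma \ref{rigid}, $H_{\ge2}(K)_n=0$, so $M:=H_1(K)_n\ne0$. Hence $(\mathbb H_1)_n=M^G$ and $(\mathbb H_s)_n=0$ for $s\ge2$. By (1) and \eqref{ineq},
\[
\dim M^G=\dim(\mathbb H_0)_n-\chi_n\le0 .
\]

On the other hand, $M$ is a nonzero rational $GL_\dd$-module, so it contains an eigenvector for the upper triangular subgroup. The weight of this vector is dominant. It is also a sum of at most $N$ weights $\varepsilon_u-\varepsilon_v$, so it has at most $N$ positive and at most $N$ negative entries. Therefore it vanishes at all inner indices. The vector is then fixed by a Borel subgroup of $G$, hence by $G$. This contradicts $M^G=0$.
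\end{proof}

One direction of the criterion of Etingof and Ginzburg thus survives in characteristic $p$. The other does not (Example \ref{ex:hh}).

\begin{cor}\label{hh2}
Let $\k=\Zp$. If $A\o\F_p$ is an NCCI and $HH_2(A\o\F_p)=L^\circ\o\F_p$, then $A$ is an asymptotic RCI over $\Zp$.
\end{cor}
\begin{proof}
By (N2), $(L\o\F_p)^\circ\subset HH_2(A\o\F_p)$, so $(L\o\F_p)^\circ=L^\circ\o\F_p$. By the second case of Proposition \ref{indep}, the proof of Theorem \ref{main} applies to $A$. By (N3), $A\o\Q$ is an NCCI. By (N2) and semicontinuity of kernels, $HH_2(A\o\Q)=L^\circ\o\Q$. So $A\o\Q$ is an asymptotic RCI by \cite[Theorem 3.7.7]{EG}, and condition (b) of Theorem \ref{conv} holds.
\end{proof}

\section{Preprojective algebras and other examples}\label{s:ex}

\subsection{Preprojective algebras and Theorem \ref{deform}}\label{ss:pp}
Let $Q$ be connected and neither Dynkin nor extended Dynkin. Here $L$ is spanned by the $iri$, and by connectedness $L^\circ$ is spanned by $r$ over every field. By \cite[Theorem 1.3.1]{EG}, there are $\dd$ with $\min_i d_i$ arbitrarily large for which $\Rep_\dd\Pi_Q$ has codimension $\sum_id_i^2-1$ over $\mathbb C$.

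This codimension is the same over every algebraically closed field. For $X\in\Rep_\dd Q$, the linear maps $X^*\mapsto r(X,X^*)$ and $\vartheta\mapsto[\vartheta,X]$, with $\vartheta\in\mathfrak{gl}_\dd$, are transposes and have the same rank. Hence
\[
\dim\Rep_\dd\Pi_Q=\dim\{(X,\vartheta):[\vartheta,X]=0\}+\dim\Rep_\dd Q-\dim\mathfrak{gl}_\dd .
\]
Stratify the set of pairs by the Jordan type of $\vartheta$, which records the block sizes at each vertex and which eigenvalues coincide. The dimension of each stratum depends only on this type, not on the field.

So, for these $\dd$, the equations form a regular sequence over every field. Thus $\Pi_Q\o\Zp$ is an asymptotic RCI for every $p$, and Theorem \ref{main} gives (*).

\begin{proof}[Proof of Theorem \ref{deform}]
First work over $\Z$. By Theorem \ref{main}, $\Pi_Q$ is torsion-free, so we can choose a complement $\tilde A$ to $J$. Then \eqref{pbw} holds, since it holds modulo every prime. The classes $[r]$ and $[r^q]$ in $(S_\cyc)_+$ are indivisible and have distinct degrees. Complete them by elements $y_s$ to a homogeneous basis. By Proposition \ref{indep}, the vertices, the $t_q$ and the $\iota(y_s)$ are linearly independent modulo every prime. They are therefore part of a homogeneous basis of $P_\cyc$.

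Extend scalars to $\k$, and define $\iota^\lambda:S\to P$ by $a\o iri\mapsto a\,i(r-\lambda)i$. It differs from $\iota$ by terms of lower degree. So \eqref{pbw} still holds, and $(\Pi_Q^\lambda)_\cyc$ is the cokernel of $\iota^\lambda:(S_\cyc)_+\to P_\cyc$.

In our two bases, replace $[r^q]$ by $[(r+\lambda)^q-\lambda^q]$ and $\iota(y_s)$ by $\iota^\lambda(y_s)$. Both changes are unitriangular. The theorem now follows from
\[
\iota^\lambda[r]=-[\lambda],\qquad \iota^\lambda[(r+\lambda)^q-\lambda^q]=p\,t_q-[\lambda^q].\qedhere
\]
\end{proof}

\begin{rem}
For extended Dynkin $Q$, the algebra $\Pi_Q$ is an NCCI over every field \cite{EE}, so Theorem \ref{ncci} applies. Let $\tau_n$ be the number of cyclic $p$-primary summands in degree $n$, and let $b_n=\dim HH_2(\Pi_Q\o\Q)_n$. The theorem gives $\tau_{pn}+b_{pn}\ge\tau_n+b_n$. For $\tilde E_8$,
\[
\sum_n b_nt^n=\frac{t^2(1+t^{30})}{(1-t^{12})(1-t^{20})}.
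\]
Thus $b_2=1$ forces torsion in degrees $4,6,8,10,16,18$, and $b_{14}=1$ forces $2$-torsion in degree $28$. These are exactly the degrees found by computation in \cite[\S13.1]{S}.
\end{rem}

\subsection{Examples}
In these examples there is one vertex and $\k=\Zp$. Put $\omega=[x,y]+[x',y']$. By \S\ref{ss:pp}, for arbitrarily large $d$ the entries $\omega_{uv}$, $(u,v)\ne(d,d)$, form a regular sequence modulo $p$. We use only such $d$.

\begin{exam}
Let $\omega_1,\dots,\omega_c$ be copies of $\omega$ in disjoint sets of variables, and adjoin further variables $z_1,\dots,z_n$. Let $r_j\in[P,P]$ be any homogeneous elements that become $\omega_j$ when all $z_i$ are set to zero. The $c(d^2-1)$ equations, together with the entries of the $z_i$, form a homogeneous regular sequence modulo $p$. So the equations alone do too, and Theorem \ref{main} applies to $P/(r_1,\dots,r_c)$.
\end{exam}

Next consider one homogeneous relation $r=\omega+f(z)$ with $f\neq0$, so that $L^\circ=0$. The ring $\O_d$ is free over the polynomial subring generated by the entries of $z$ and the $r_{uv}$ with $(u,v)\ne(d,d)$. The remaining equation is $\Tr r=\Tr f(z)$. Hence $H_{>0}(K_d)=0$ over $\Zp$, and the same holds modulo $p$ if $p\nmid f$.

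\begin{exam}\label{ex:flat}
Take $f=p^mz^2$ with $m\ge1$. Then $H_{>0}(K_d)=0$ over $\Zp$ and $L^\circ=0$, but $[z^2]$ has order $p^m$ in $A_\cyc$. So flatness cannot be dropped from Theorem \ref{main}. Up to isomorphism, $A\o\F_p$ and $A\o\Q$ do not depend on $m$.

Requiring $L+[P,P]$ to be saturated does not help. Take $r_1=\omega_1$ and $r_2=\omega_2+p^mz^3+z\omega_1$, with $|z|=1$, $|\omega_1|=2$ and $|\omega_2|=3$. The class $[r_2]$ is indivisible, so $L+[P,P]$ is saturated. Replacing $r_2$ by $r_2-zr_1$ changes neither $A$ nor the isomorphism class of $K_d$. So again $H_{>0}(K_d)=0$ over $\Zp$, while $[z^3]$ has order $p^m$.
\end{exam}

\begin{exam}\label{ex:hh}
Take $f=z^p$, with $|z|=1$ and $|\omega|=p$. Then $A$ is an asymptotic RCI over $\Zp$ with $L^\circ=0$, so $A_\cyc$ is torsion-free. Yet $\d[r]=0$ modulo $p$, so $HH_2(A\o\F_p)\ne0$. The converse of Corollary \ref{hh2} therefore fails.
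\end{exam}

\begin{thebibliography}{CBH98}

\bibitem[Ani82]{An} D.~J. Anick, \emph{Noncommutative graded algebras and their Hilbert series}, J. Algebra \textbf{78} (1982), 120--140.

\bibitem[BR13]{BR} Yu. Berest and A. Ramadoss, \emph{Stable representation homology and Koszul duality}, arXiv:1304.1753.

\bibitem[CBH98]{CBH} W. Crawley-Boevey and M.~P. Holland, \emph{Noncommutative deformations of Kleinian singularities}, Duke Math. J. \textbf{92} (1998), 605--635.

\bibitem[Don94]{D} S. Donkin, \emph{Polynomial invariants of representations of quivers}, Comment. Math. Helv. \textbf{69} (1994), 137--141.

\bibitem[EE05]{EE} P. Etingof and C.-H. Eu, \emph{Koszulity and the Hilbert series of preprojective algebras}, arXiv:math/0512287.

\bibitem[EG07]{EG} P. Etingof and V. Ginzburg, \emph{Noncommutative complete intersections and matrix integrals}, Pure Appl. Math. Q. \textbf{3} (2007), 107--151, arXiv:math/0603272.

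\bibitem[Hes97]{H} L. Hesselholt, \emph{Witt vectors of non-commutative rings and topological cyclic homology}, Acta Math. \textbf{178} (1997), 109--141; correction, ibid. \textbf{195} (2005), 55--60.

\bibitem[Jan03]{J} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kal15]{K} D. Kaledin, \emph{Cartier isomorphism for unital associative algebras}, arXiv:1509.08049.

\bibitem[L\"of17]{L} C. L\"ofwall, \emph{Cyclic homology of algebras of global dimension at most two}, arXiv:1711.03644.

\bibitem[MM65]{MM} J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem[Sch16]{S} T. Schedler, \emph{Zeroth Hochschild homology of preprojective algebras over the integers}, Adv. Math. \textbf{299} (2016), 451--542, arXiv:0704.3278.

\end{thebibliography}
\end{document}
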